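\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm,a4paper]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Curl}{curl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\R}{\mathbf R}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bv}{\mathbf v}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bfe}{\mathbf e}
\newcommand{\bj}{\mathbf j}
\newcommand{\bn}{\mathbf n}
\newcommand{\bq}{\mathbf q}
\newcommand{\bB}{\mathbf B}
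\newcommand{\bE}{\mathbf E}
\newcommand{\bK}{\mathbf K}
\newcommand{\bN}{\mathbf N}
\newcommand{\bU}{\mathbf U}
\newcommand{\Sig}{\boldsymbol\Sigma}
\newcommand{\bJ}{\mathbb J}
\newcommand{\bS}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\sD}{\mathsf D}
\newcommand{\sR}{\mathsf R}
\newcommand{\Zgc}{Z_{\rm gc}^\eps}
\newcommand{\Oi}{\cO_\infty}

\title[Cyclotron resonance in the large magnetic field limit]{Cyclotron resonance and phase mixing for the Vlasov--Poisson system in the large magnetic field limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

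\begin{abstract}
We study the three dimensional Vlasov--Poisson system, with the Coulomb kernel and unprepared initial data, in an external magnetic field of size $1/\eps$ and arbitrary geometry. We compare it with the second-order guiding-center model that Filbet and Rodrigues justified for external electric fields, and for smoothed interactions with well-prepared data. On any bounded time interval, a resonance between the gyration and the self-consistent field causes an error of order at most $\eps$, and this order is attained. When the field strength varies along field lines, phase mixing lowers the error to $o(\eps)$, and to $\eps^{3/2}$ in a weak norm if the parallel gradient does not vanish. The exponent $3/2$ is optimal and we compute the corresponding term. Finally, an explicit source term restores second-order accuracy, up to a logarithm, as long as the gyrophase does not focus.
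\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a magnetically confined plasma, each particle turns around a field line with a period $\eps$ that is far shorter than the times of interest. Guiding-center models average this rotation out. They replace a stiff equation in six dimensions with a regular one in five, and their terms of order $\eps$ contain the drifts that govern confinement; see \cite{BH}. To justify these terms one needs an error that is small compared with $\eps$.

When the electric field is prescribed, the question is well understood. For single trajectories we refer to \cite{Kruskal,Littlejohn,Possanner,BG}, and for the linear Vlasov equation to \cite{FS,Bostan10}. The main theorem of \cite{FR} gives an error $\cO(\eps^2)$ for the linear equation in arbitrary three dimensional geometry.

Less is known when the field is self-consistent. Uniform magnetic fields are treated in \cite{FS,GSR,SR}, and straight field lines in \cite{Bostan19a}. For a uniform field and general data, second-order estimates are proved in \cite{Bostan20}, by means of a profile that lives on the full phase space. For curved lines there is a formal derivation in \cite{DF}, and the preprints \cite{Bostan19b,Bostan19c} announce second-order approximations for well-prepared and for general data. We know these two preprints only through their abstracts, and we claim no novelty for the well-prepared case taken alone. At fixed $\eps$, global classical solutions in a non-uniform field were obtained only recently \cite{Wu}, after \cite{BGIJ}, with bounds that depend on the size of the magnetic field.

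Filbet and Rodrigues extend their theorem to a nonlinear system under two restrictions \cite[Theorem~6.7]{FR}. The Coulomb kernel is replaced with a smooth one, and the initial datum depends on the gyration angle only at order $\eps$. They point out that, without the second restriction, the particles create an oscillating field with which they may resonate, and they single out the study of these resonances as a main open question \cite[Section~2.5]{FR}.

We remove both restrictions and determine the effect of the resonances on their model. Let $\beta$ be the derivative of the field strength along field lines. Roughly stated, we prove
\begin{enumerate}
\item in arbitrary geometry and on any bounded time interval, a weak error $\cO(\eps^2+\eps\delta^2)$, where $\delta$ is the size of the angle-dependent part of the datum;
\item for arbitrary data and on any bounded time interval, an error $o(\eps)$ if $\beta\ne0$ almost everywhere, and a weak error $\cO(\eps^{3/2})$ if $\beta$ does not vanish;
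\item for arbitrary data, second-order accuracy of an explicitly corrected model, up to a logarithm, under a non-focusing condition that holds for some positive time in generic geometry;
\item the optimality of the order $\eps$ in (1) and of the order $\eps^{3/2}$ in (2), with a formula for the term of order $\eps^{3/2}$.
\end{enumerate}
Thus the second-order theorem of \cite{FR} becomes false for unprepared data once the field is self-consistent, but in generic geometry its drift terms remain correct. To our knowledge, neither these error estimates for unprepared data nor the term of order $\eps^{3/2}$ have appeared before.

The mechanism is as follows. An unprepared datum carries a perpendicular current of size one that rotates at the cyclotron frequency. Since particles sit at distance $\cO(\eps)$ from their guiding centers, this current creates an electric field of size $\eps$ at the same frequency, and this field does work on the particles. If $\beta\neq0$, particles with different parallel velocities see different frequencies, and their phases separate like $\beta t^2/\eps$. The current then disappears after a time $\sqrt\eps$, having displaced the perpendicular energies by $\eps\sqrt\eps$.

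The main obstacle in the proof is that the solution has derivatives of size $1/\eps$, in velocity as well as in space. We never differentiate the exact solution or its field. We apply the averaging method of \cite{Kruskal} to the smooth field of the model, and we treat the difference of the two fields as a perturbation in $L^2$. It is controlled by the Lagrangian argument of \cite{Loeper}, in a distance that gives the weight $\eps$ to the fast variable; anisotropic weights were used for other purposes in \cite{Iacobelli}. A duality argument then shows that the error is quadratic in the oscillations. The slow variables, and their use through push-forwards, are taken from \cite{FR}. For earlier work on the oscillations produced by an inhomogeneous cyclotron frequency, see \cite{Cheverry}.

\section{Definitions and main results}

We consider on $\R^3\times\R^3$ the system
\begin{equation}\label{VP}
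\pa_tf^\eps+\bv\cdot\nabla_\bx f^\eps+\Big(\frac{\bv\wedge\bB}{\eps}+\bE[f^\eps]\Big)\cdot\nabla_\bv f^\eps=0,\qquad f^\eps(0)=f_0,
\end{equation}
where
\[
\bE[f]=\bE_{\rm ext}+\bK\star\rho[f],\qquad \bK(\bx)=\frac{\kappa\,\bx}{4\pi|\bx|^3},\qquad\kappa\in\R .
\]
For any function on a phase space, $\rho[\,\cdot\,]$ denotes its integral over all variables other than time and position. Throughout, $\bB(t,\bx)$ and $\bE_{\rm ext}(t,\bx)$ are smooth and bounded together with all their derivatives, and
\[
\Div\bB=0,\qquad\inf|\bB|>0,\qquad 0\le f_0\in C_c^\infty(\R^6).
\]
A smooth background charge may be included in $\bE_{\rm ext}$. We write $\Pi=\nabla\Delta^{-1}\Div$ for the orthogonal projector of $L^2$ onto gradients, so that $\bK\star\Div=\kappa\Pi$.

\subsection{Slow variables and the guiding-center model}

Set
\[
B=|\bB|,\qquad\bb=\bB/B,\qquad\bJ\mathbf a=\mathbf a\wedge\bb,\qquad\pa_\parallel=\bb\cdot\nabla,\qquad\beta=\pa_\parallel B=-B\Div\bb .
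\]
We split $\bv=v\bb+\bv_\perp$ with $\bv_\perp\perp\bb$. The slow map is
\[
\cA(t,\bx,\bv)=\big(\bx,v,\tfrac12|\bv_\perp|^2\big),
\]
with values in $\cD=\R^3\times\R\times[0,\infty)$. Points of $\cD$ are written $Z=(\by,v,w)$, and smoothness on $\cD$ is meant up to the boundary. Given an electric field $\bE$, let
\[
\bN=\pa_t\bb+v\,\pa_\parallel\bb,\qquad\Sig=-\frac{\bJ\bN}B,\qquad\bU_c=-\frac{\bJ\pa_\parallel\bb}B,\qquad\bU_E=\frac{\bJ\bE}B .
\]
The vector field of \cite{FR} is $\cV^\eps[\bE]=\cV_0+\eps\cV_1$, where
\[
\cV_0=\begin{pmatrix}v\,\bb\\ \bb\cdot\bE+w\Div\bb\\-v\,w\Div\bb\end{pmatrix},\qquad
\cV_1=\begin{pmatrix}\bU_E+v\Sig+w\,\big(\Curl(\bb/B)-\bU_c\big)\\ \Sig\cdot\bE+w\Div_\by\Sig\\-w\,\big(\bU_c\cdot\bE+\Div_\by(\bU_E+v\Sig)\big)\end{pmatrix}.
\]
It is divergence-free and tangent to $\{w=0\}$. It involves derivatives of $\bE$ only through $\Curl\bE$, which vanishes for the Coulomb part. With $\bS$ the symmetric part of the Jacobian matrix of $\bb$, the guiding-center variables are
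\begin{equation}\label{Zgc}
\Zgc[\bE]=\begin{pmatrix}\bx+\eps\,\bJ\bv/B\\[2pt] v+\eps\,\bv_\perp\cdot\Sig+\frac\eps{2B}\,\bJ\bv\cdot\bS\bv_\perp\\[2pt]
\frac12\big|\bv_\perp-\eps(\bU_E+v\Sig)-\frac{\eps v}{2B}(\bS\bJ\bv)_\perp\big|^2\end{pmatrix}.
\end{equation}
They agree with those of \cite{FR}, except that we have completed a square in the last component. This change is $\cO(\eps^2)$ and keeps $w$ nonnegative.

Our purpose is to compare the push-forward
\[
F^\eps(t)=\big(\Zgc[\bE[f^\eps]](t,\cdot)\big)_*f^\eps(t)
\]
with the solution of the self-consistent guiding-center model
\begin{equation}\label{GC}
\pa_tG^\eps+\Div_Z\big(\cV^\eps[\bE[G^\eps]]\,G^\eps\big)=0,\qquad G^\eps(0)=F^\eps(0).
\end{equation}
For $\eps=0$ the datum is $\cA_*f_0$. We abbreviate $\cE^\eps=\bE[G^\eps]$ and $\cU^\eps=\cV^\eps[\cE^\eps]$.

\begin{proposition}\label{p:model}
Let $T>0$. There are $\eps_0,R>0$ such that, for $0\le\eps\le\eps_0$, \eqref{GC} has a unique smooth compactly supported solution on $[0,T]$, and it is supported in $\{|Z|\le R\}$. Every derivative of $G^\eps$ and of $(G^\eps-G^0)/\eps$ is bounded uniformly in $\eps$.
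\end{proposition}

We measure errors with the quadratic Wasserstein distance $W_2$ between measures of equal mass, and with the norm
\[
\|\mu\|_{W^{-2,1}}=\sup\big\{\langle\mu,\varphi\rangle\ ;\ \varphi\in C^\infty(\cD),\ \|\varphi\|_{W^{2,\infty}}\le1\big\}.
\]
Up to a constant, $W_2$ dominates the $\dot W^{-1,1}$ distance of \cite{FR}, which dominates $W^{-2,1}$.

\subsection{Asymptotics in arbitrary geometry}

Let $\langle f_0\rangle$ be the average of $f_0$ over the rotations of $\bv$ around $\bb(0,\bx)$, and set
\[
\delta=\|f_0-\langle f_0\rangle\|_{L^2}.
\]

\begin{theorem}\label{t:general}
Let $T>0$. There are $\eps_0,C>0$ such that, for $0<\eps\le\eps_0$, \eqref{VP} has a unique smooth compactly supported solution on $[0,T]$, its support lies in a ball independent of $\eps$, and for $0\le t\le T$
\[
W_2\big(F^\eps(t),G^\eps(t)\big)\le C(\eps^2+\eps\,\delta),\qquad
\|F^\eps(t)-G^\eps(t)\|_{W^{-2,1}}\le C(\eps^2+\eps\,\delta^2).
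\]
The constants are uniform when $f_0$ ranges over a bounded subset of $C_c^\infty$. If $\kappa=0$, the terms containing $\delta$ may be dropped.
\end{theorem}

The proof is given in Section~\ref{s:general}. Data may depend on $\eps$ here, and the well-prepared case of \cite{FR} corresponds to $\delta=\cO(\eps)$. In the weak norm, $\delta=\cO(\sqrt\eps)$ is already enough for second-order accuracy. For unprepared data the order $\eps$ cannot be improved in general, as we show in Section~\ref{s:uniform}.

\begin{proposition}\label{p:uniform}
Let $\bB$ be a constant unit vector and $\kappa\neq0$. There is a datum $f_0$ such that, for all small $t>0$, $\liminf_{\eps\to0}\eps^{-1}\|F^\eps(t)-G^\eps(t)\|_{W^{-2,1}}>0$.
\end{proposition}

\subsection{Phase mixing along field lines}

In the remaining statements $f_0$ is fixed, $\eps$ is small, and $\bB$ does not depend on time.

\begin{theorem}\label{t:mixing}
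Let $T>0$, and let $\Omega\subset\R^3$ be a bounded open set containing $\supp\rho[G^0(t)]$ for $0\le t\le T$. Define
\[
\omega(\eps)=\inf_{0<\sigma\le1}\Big(\big|\{\bx\in\Omega\ ;\ |\beta(\bx)|\le\sigma\}\big|+\frac{\sqrt\eps}{\sigma^2}\Big).
\]
Then for $0\le t\le T$
\[
W_2\big(F^\eps(t),G^\eps(t)\big)\le C\eps\sqrt{\omega(\eps)},\qquad
\|F^\eps(t)-G^\eps(t)\|_{W^{-2,1}}\le C\eps\,\omega(\eps).
\]
In particular, both errors are $o(\eps)$ if $\beta\ne0$ almost everywhere in $\Omega$. The second is $\cO(\eps^{3/2})$ if $\beta$ does not vanish on $\overline\Omega$.
\end{theorem}

The proof is given in Section~\ref{s:mixing}. Nothing is assumed on the self-consistent dynamics, and $T$ is arbitrary. The condition $\beta\neq0$ almost everywhere holds for every real-analytic field whose strength is not constant along field lines. If $0$ is a regular value of $\beta$, then $\omega(\eps)\le C\eps^{1/6}$.

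\subsection{Second-order asymptotics for unprepared data}

We now describe the resonance. Define the gyrophase $\Theta(t,Z)$ by
\begin{equation}\label{phase}
\pa_t\Theta+\cU^0\cdot\nabla_Z\Theta=B,\qquad\Theta(0)=0 .
\end{equation}
By Taylor's formula,
\begin{equation}\label{vartheta}
\Theta=tB(\by)+t^2\vartheta(t,Z),\qquad\vartheta\text{ smooth},\qquad\vartheta(0,Z)=-\tfrac12\,v\,\beta(\by).
\end{equation}
Let $\cK_T=\{(t,Z)\,;\,0\le t\le T,\ Z\in\supp G^0(t)\cup\supp G^0(0)\}$. We say that the phase \emph{does not focus on $[0,T]$} if
\begin{equation}\label{NF}
|\pa_v\vartheta|+|\nabla_{\by,v}\,\pa_v\vartheta|>0\quad\text{on }\cK_T .
\end{equation}
We also consider the stronger condition
\begin{equation}\label{SNF}
\pa_v\vartheta\ne0\quad\text{on }\cK_T .
\end{equation}
By \eqref{vartheta} and continuity, \eqref{NF} holds for some $T>0$ as soon as $|\beta|+|\nabla\beta|>0$ on $\supp\rho[f_0]$. This is a generic condition on $\bB$, and it allows $\beta$ to change sign. Likewise \eqref{SNF} holds for some $T>0$ if $\beta\ne0$ on that set.

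Let $\bj_0=\cA_*(\bv_\perp f_0)$ be the initial perpendicular current, a smooth function on $\cD$ that vanishes at $w=0$. We rotate it by the gyrophase and form the field of the resulting polarization:
\begin{equation}\label{current}
\bj^\eps=\cos(\Theta/\eps)\,\bj_0+\sin(\Theta/\eps)\,\bJ\bj_0,\qquad
\bfe^\eps_{\rm osc}=\eps\,\kappa\,\Pi\Big(\frac{\bJ}B\,\rho[\bj^\eps]\Big).
\end{equation}
The linearization of the limit model around $G^0$ is
\[
\cL H=\Div_Z(\cU^0H)+\big(\bb\cdot\bK\star\rho[H]\big)\,\pa_vG^0 .
\]
Its second term is bounded on $L^1(\cD)$, so $\pa_t+\cL$ can be solved in $L^1$ both forward and backward in time. The \emph{resonant corrector} $H^\eps$ is defined by
\begin{equation}\label{corrector}
\pa_tH^\eps+\cL H^\eps+\pa_w\big(\bfe^\eps_{\rm osc}\cdot\bj^\eps\big)=0,\qquad H^\eps(0)=0 .
\end{equation}
It is built from $G^0$, $\Theta$ and $\bj_0$, which are functions of the slow variables and do not depend on $\eps$. We can now state the second-order result.

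\begin{theorem}\label{t:second}
Assume \eqref{NF}. Then for $0\le t\le T$
\[
\|F^\eps(t)-G^\eps(t)-H^\eps(t)\|_{W^{-2,1}}\le C\eps^2|\log\eps|^2 .
\]
Moreover $W_2(F^\eps(t),G^\eps(t))\le C\eps^{3/2}|\log\eps|$ and $\|F^\eps(t)-G^\eps(t)\|_{W^{-2,1}}\le C\eps^{3/2}$. Under \eqref{SNF} the logarithms may be removed.
\end{theorem}

At leading order the corrector acts as a change of the initial datum. Set
\begin{equation}\label{Q}
Q(\by,v,w)=\frac{\kappa\sqrt\pi}{4}\,\frac{|\nabla B\wedge\bb|^2}{B\,|\nabla B|^2}\iint\frac{\bj_0(\by,v,w)\cdot\big(\bJ+\sgn(\beta\,(v'-v))\big)\,\bj_0(\by,v',w')}{\sqrt{|\beta|\,|v-v'|}}\dd v'\dd w',
\end{equation}
where $B$, $\bb$, $\bJ$ and $\beta$ are evaluated at $\by$.

\begin{theorem}\label{t:slip}
Assume \eqref{NF}, and let $H$ solve $\pa_tH+\cL H=0$ with $H(0)=-\pa_wQ$. Then for $0<t\le T$, in the sense of distributions,
\[
\eps^{-3/2}\big(F^\eps(t)-G^\eps(t)\big)\longrightarrow H(t)\qquad(\eps\to0).
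\]
If $Q\not\equiv0$, then $\liminf_{\eps\to0}\eps^{-3/2}\|F^\eps(t)-G^\eps(t)\|_{W^{-2,1}}>0$ for $0<t\le T$. If $\kappa\ne0$ and there is a point where $\beta\neq0$ and $\nabla B\wedge\bb\neq0$, then there are data supported near that point for which $Q\not\equiv0$ and \eqref{SNF} holds for small $T$.
\end{theorem}

Theorems~\ref{t:second} and~\ref{t:slip} are proved in Section~\ref{s:corrector}.

\subsection{Further comments}

The data $f_0$ and $\langle f_0\rangle$ have the same limit $G^0$, but $Q=0$ for the second. The term of order $\eps^{3/2}$ is therefore not determined by the gyro-averaged datum. It is also invisible to an expansion in integer powers of $\eps$.

Our results have three limitations. First, we work with smooth compactly supported data and divergence-free $\bB$, whereas the linear theorem of \cite{FR} needs neither. Second, the estimates that are quadratic in the oscillations are proved in $W^{-2,1}$ and not in $\dot W^{-1,1}$. Third, for unprepared data we obtain second-order accuracy only while the phase does not focus. At later times we only have Theorem~\ref{t:mixing}, and we do not claim that it is sharp when $\beta$ changes sign.

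\section{General three dimensional case}\label{s:general}

We fix $T$. Constants do not depend on $\eps$, and $\eps_0$ is reduced when needed. A family of smooth functions is \emph{regular} if each of its derivatives, including time derivatives, is bounded on compact sets uniformly in $\eps$. We write $\Oi(\eps^k)$ for $\eps^k$ times a regular family. A map of the form ${\rm Id}+\Oi(\eps)$ is a diffeomorphism from any fixed ball onto its image when $\eps$ is small, and we use such maps only on a fixed ball.

Choose a smooth direct orthonormal frame $(\bn_1,\bn_2,\bb)$, independent of time if $\bB$ is. This is possible since $[0,T]\times\R^3$ is contractible. Write
\[
\bv_\perp=\re(u\,\bc),\qquad\bc=\bn_1-i\bn_2,\qquad u\in\mathbf C .
\]
We use $Y=(\by,v,u)$, with $\by=\bx$, as coordinates on phase space. They preserve Lebesgue measure, $\cA(Y)=(\by,v,|u|^2/2)$, and $\bJ$ acts as multiplication of $u$ by $-i$. Let
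\[
\sR_\theta(\by,v,u)=(\by,v,e^{-i\theta}u),
\]
and let $\cR$ be the generator of this group. For functions and vector fields, $\langle\,\cdot\,\rangle$ denotes the average of the pull-backs by $\sR_\theta$. We have $(\cA_*f)\circ\cA=2\pi\langle f\rangle$. By \cite{Whitney}, a regular rotation-invariant function of $Y$ is a regular function of $Z=\cA(Y)$, and we identify the two.

\subsection{Uniform bounds: proof of Proposition~\ref{p:model}}\label{s:bounds}

We first recall a classical continuation argument; see \cite{Rein}. Both \eqref{GC} and, for fixed $\eps$, \eqref{VP} are transport equations along a divergence-free field that is smooth and affine in $\bK\star\rho$. The usual iteration gives a unique local smooth compactly supported solution $G$, and $\|G\|_{L^1}$ and $\|G\|_{L^\infty}$ are conserved. As long as the support stays in a fixed ball,
\[
\|\nabla\bK\star\rho\|_{L^\infty}\le C\log(2+\|\nabla G\|_{L^\infty}),\qquad\|\bK\star\rho\|_{C^k}\le C_k\|G\|_{C^k}.
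\]
The first inequality and the differentiated equation bound $\|G\|_{C^1}$. The second inequality and interpolation then give a linear Gr\"onwall inequality for each $\|G\|_{C^k}$. So the solution continues as long as its support stays bounded. For \eqref{GC}, these estimates are uniform in $\eps$.

By \eqref{Zgc}, $\Zgc(0,\cdot)$ is the composition of $\cA$ with a map ${\rm Id}+\Oi(\eps)$. Hence $G^\eps(0)=G^0(0)+\Oi(\eps)$. It remains to bound the support. Since $\beta=-B\Div\bb$,
\begin{equation}\label{mu}
(\pa_t+\cV_0\cdot\nabla_Z)\frac wB=-\frac{\pa_tB}B\,\frac wB .
\end{equation}
Suppose that the support lies in $\{|Z|\le R'\}$. Take $\eps$ so small, depending on $R'$, that $\eps|\cV_1|$ and $\eps|\cV_1\cdot\nabla(w/B)|$ are at most $1$ there. In the next three bounds $C$ is independent of $R'$. By \eqref{mu}, $w\le C$ on the support. If $V(t)$ is the largest value of $1+|v|$ on the support up to time $t$, it follows that $\|\rho\|_{L^\infty}\le CV$, and so
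\[
\|\bK\star\rho\|_{L^\infty}\le C\|\rho\|_{L^1}^{1/3}\|\rho\|_{L^\infty}^{2/3}\le CV^{2/3}.
\]
Thus $V(t)\le C+C\int_0^tV^{2/3}$. This bounds $V$, and then $|\by|$. We obtain a radius $R$ independent of $R'$, and the choice $R'=R+1$ closes the argument.

Finally, $G^\eps-G^0$ solves a linear transport equation with a nonlocal term bounded on each $C^k$, and with source and datum of size $\eps$. Time derivatives are read from the equations. This proves the proposition. The same bounds show that the flow of $\cU^0$ is defined on all of $\cD$, in both time directions. Note also that $\cU^\eps=\cU^0+\Oi(\eps)$.

\subsection{Elimination of the fast angle}

In the coordinates $Y$, the transport operator associated with an electric field $\bE$ is
\[
L[\bE]=\pa_t+\eps^{-1}B\cR+X[\bE].
\]
The vector fields $B\cR$ and $X[\bE]$ are divergence-free, and $L[\bE+\bfe]=L[\bE]+\bfe\cdot\nabla_\bv$.

\begin{lemma}\label{l:homological}
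Let $W$ be a regular divergence-free vector field with $\langle W\rangle=0$. There is a regular divergence-free $S$ with $\langle S\rangle=0$ and $[B\cR,S]=W$.
\end{lemma}

\begin{proof}
On functions and vector fields of zero average, $\cI=\frac1{2\pi}\int_0^{2\pi}\theta\,\sR_\theta^*\dd\theta$ is a right inverse of the Lie derivative along $\cR$, and it preserves zero averages. For $S'=B^{-1}\cI W$ we have $[B\cR,S']=W-(S'B)\cR$ and $\langle S'B\rangle=0$. So $S=S'+B^{-1}\cI(S'B)\,\cR$ solves the equation and has zero average. Taking the divergence gives $B\cR(\Div S)=0$. Therefore $\Div S=\langle\Div S\rangle=\Div\langle S\rangle=0$.
\end{proof}

\begin{proposition}\label{p:normal}
There are volume-preserving maps $\cT(t,\cdot)={\rm Id}+\Oi(\eps)$, and a regular divergence-free vector field $\cX$ commuting with $\cR$, such that
\begin{equation}\label{normal}
\cT_*L[\cE^\eps]=\pa_t+\eps^{-1}B\cR+\cX+\eps^2r,
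\end{equation}
where $r$ is a regular vector field in $Y$. Moreover
\begin{equation}\label{identify}
\cA\circ\cT=\Zgc[\cE^\eps]+\Oi(\eps^2),\qquad\cX\cA=\cU^\eps\circ\cA .
\end{equation}
\end{proposition}

\begin{proof}
Let $\bE$ be regular and $X=X[\bE]$. Using Lemma~\ref{l:homological}, define $S_1$, $W$ and $S_2$ by
\[
[B\cR,S_1]=\langle X\rangle-X,\qquad W=[\pa_t+X,S_1]+\tfrac12[S_1,[S_1,B\cR]],\qquad[B\cR,S_2]=\langle W\rangle-W .
\]
Let $\cT$ be the flow at time $\eps$ of $S=S_1+\eps S_2$, with $t$ frozen. Since $\eps L$ is regular, Taylor's formula gives
\[
\cT_*L=L-\eps[S,L]+\tfrac12\eps^2[S,[S,L]]+\Oi(\eps^2).
\]
Collecting powers of $\eps$ yields \eqref{normal}, with $\cX=\langle X\rangle+\eps\langle W\rangle$.

Next, $\cA\circ\cT=\cA+\eps S_1\cA+\Oi(\eps^2)$. Since $\cR\cA=0$, the function $S_1\cA$ is the unique solution of zero average to $B\cR(S_1\cA)=\langle X\cA\rangle-X\cA$. Here
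\[
X\cA=\big(v\bb+\bv_\perp,\ \ \bb\cdot\bE+\bv_\perp\cdot(\bN+\bS\bv_\perp),\ \ \bv_\perp\cdot(\bE-v\bN-v\,\bS\bv_\perp)\big).
\]
We have $\cR\bv_\perp=\bJ\bv_\perp$ and $\frac12\cR(\bJ\bv\cdot\bS\bv_\perp)=w\Div\bb-\bv_\perp\cdot\bS\bv_\perp$. So the coefficient of $\eps$ in \eqref{Zgc} solves the same equation and has zero average. This gives the first identity in \eqref{identify}.

The function $\cX\cA$ is rotation-invariant, so it defines a vector field $\cV_0'+\eps\cV_1'$ on $\cD$. To identify it, keep $\bE$ fixed. By \eqref{normal}, along any characteristic of $L[\bE]$ and on bounded time intervals, $\Zgc[\bE]$ stays within $\cO(\eps^2)$ of the integral curve of $\cV_0'+\eps\cV_1'$ with the same initial value. By \cite[Proposition~4.9]{FR}, the same statement holds with $\cV_0+\eps\cV_1$, whenever $\bE,1/B\in W^{2,\infty}$ and $\bb\in W^{3,\infty}$. The initial time and point are arbitrary. Comparing the two curves at order $1$ and then at order $\eps$ gives $\cV_0'=\cV_0$ and $\cV_1'=\cV_1$. We conclude by taking $\bE=\cE^\eps$.
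\end{proof}

\subsection{The oscillating profile}

Define the regular functions $a$ and $\Theta^\eps$ by
\[
(\pa_t+\cX)a=0,\quad a(0)=f_0\circ\cT(0,\cdot)^{-1},\qquad\quad(\pa_t+\cU^\eps\cdot\nabla_Z)\Theta^\eps=B,\quad\Theta^\eps(0)=0 .
\]
Then $\Theta^\eps=\Theta+\Oi(\eps)$. Expand $a=\sum_na_n$ and $f_0=\sum_nf_{0,n}$ in Fourier modes, with $\cR a_n=ina_n$. For every $N$, the functions $|n|^Na_n$ are regular, uniformly in $n$. Each $a_n$ is transported by $\cX$. Therefore
\[
g=a_0+g^\sharp,\qquad g^\sharp=\sum_{n\neq0}a_ne^{-in\Theta^\eps/\eps},
\]
solves $(\pa_t+\eps^{-1}B\cR+\cX)g=0$ with $g(0)=a(0)$. Our approximation of $f^\eps$ is
\[
\tilde f=g\circ\cT=\bar f+f^\sharp,\qquad\bar f=a_0\circ\cT,\qquad f^\sharp=g^\sharp\circ\cT .
\]
We have $\tilde f(0)=f_0$. From \eqref{normal} and \eqref{identify},
\begin{equation}\label{profile}
|\nabla_Y\tilde f|\le C/\eps,\qquad|L[\cE^\eps]\tilde f|=\eps^2|(rg)\circ\cT|\le C\eps,\qquad\bar f=\tfrac1{2\pi}G^0+\Oi(\eps).
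\end{equation}
The position component of $\cT^{-1}(Y)$ has the form $\by+\eps\xi$, where $\xi=\xi^0+\Oi(\eps)$ and $\xi^0=-\bJ\bv/B$.

\begin{lemma}\label{l:profile}
We have $\rho[\tilde f]-\rho[g]=-\eps\Div(\bar P+P^\sharp)$, where
\begin{equation}\label{Pbound}
\|\bar P(t)\|_{L^2}\le C\eps,\qquad\|P^\sharp(t)\|_{L^2}+\|f^\sharp(t)\|_{L^2}\le C(\delta+\eps).
\end{equation}
Moreover
\begin{equation}\label{sums}
f^\sharp=\sum_{n\ne0}A_ne^{-in\Theta/\eps},\qquad P^\sharp=\sum_{n\ne0}\rho\big[A'_ne^{-in\Theta/\eps}\big].
\end{equation}
The functions $n^2A_n$ and $n^2A_n'$ are regular, uniformly in $n$. At time $t$, $\cA$ maps their supports into an $\cO(\eps)$-neighborhood of $\supp G^0(t)$, and
\begin{equation}\label{frozen}
\|A_n(t)-f_{0,n}\|_{W^{1,\infty}}+\|A'_n(t)-\xi^0f_{0,n}\|_{W^{1,\infty}}\le C(t+\eps)\,n^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
For $0\le s\le1$ let $\Lambda_s(Y)=(\by+s\eps\xi,v,u)$. For a test function $\psi$,
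\[
\int\psi\,(\rho[\tilde f]-\rho[g])=\int\big(\psi(\by+\eps\xi)-\psi(\by)\big)g\dd Y=\eps\int_0^1\!\!\int\nabla\psi(\by+s\eps\xi)\cdot\xi\,g\dd Y\dd s .
\]
This is the claimed identity, with
\[
\bar P=\int_0^1\rho[(\Lambda_s)_*(\xi a_0)]\dd s,\qquad P^\sharp=\int_0^1\rho[(\Lambda_s)_*(\xi g^\sharp)]\dd s .
\]
Since $a_0$ is regular and $\rho[\xi^0a_0]=0$, we have $\bar P=\Oi(\eps)$. The norms of $P^\sharp$ and $f^\sharp$ are at most $C\|g^\sharp(t)\|_{L^2}=C\|g^\sharp(0)\|_{L^2}\le C(\delta+\eps)$.

For \eqref{sums} we take
\[
A_n=(a_n\circ\cT)\,e^{-in(\Theta^\eps\circ\cT-\Theta)/\eps},\qquad
A_n'=\int_0^1(\Lambda_s)_*(\xi a_n)\,e^{-in(\Theta^\eps\circ\Lambda_s^{-1}-\Theta)/\eps}\dd s .
\]
Each exponent is $n$ times a regular function that vanishes at $t=0$. The remaining claims follow from the decay of $a_n$, from $a(0)=f_0+\Oi(\eps)$ and from $\cU^\eps=\cU^0+\Oi(\eps)$.
\end{proof}

We write $L^pL^2$ for $L^p(0,T;L^2(\R^3))$. The size of the oscillations is measured, for $p=1,2$, by
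\begin{equation}\label{Mp}
M_p=\eps+\|P^\sharp\|_{L^pL^2}+\sup\big\{\|\rho[\chi f^\sharp]\|_{L^pL^2}\ ;\ \|\chi\|_{W^{1,\infty}([0,T]\times\R^6)}\le1\big\}.
\end{equation}
By \eqref{Pbound},
\begin{equation}\label{Mdelta}
M_1\le CM_2\le C(\delta+\eps).
\end{equation}

\subsection{Stability}

We use the estimate of \cite[Theorem~2.9]{Loeper}: for bounded, nonnegative, compactly supported densities of equal mass,
\begin{equation}\label{Loeper}
\|\bK\star(\rho_1-\rho_2)\|_{L^2}\le|\kappa|\max_j\|\rho_j\|_{L^\infty}^{1/2}\;W_2(\rho_1,\rho_2).
\end{equation}
Set
\[
\bfe=\bE[f^\eps]-\cE^\eps,\qquad\bfe^\sharp=-\eps\kappa\Pi P^\sharp,\qquad h=f^\eps-\tilde f,\qquad\widehat F=(\cA\circ\cT)_*f^\eps .
\]

\begin{proposition}\label{p:stability}
For small $\eps$, $f^\eps$ exists on $[0,T]$ and is supported in $\{|\cA|\le R+1\}$. On $[0,T]$,
\begin{gather}
\|\bfe\|_{L^2}\le C\eps,\qquad W_2(\widehat F,F^\eps)\le C\eps^2,\label{stab1}\\
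W_2(F^\eps,G^\eps)+\|\bfe-\bfe^\sharp\|_{L^2}+\eps\|h\|_{L^2}\le C\eps M_1 .\label{stab2}
\end{gather}
\end{proposition}

\begin{proof}
We work on the largest time interval on which the smooth solution exists and is supported in $\{|\cA|\le R+1\}$. There $\rho[f^\eps]\le C$. The constants below do not depend on this interval.

\emph{Step 1: trajectories.} For $Y_0\in\supp f_0$, let $Y(t)$ be the characteristic of \eqref{VP} issued from $Y_0$, with position $\bx(t)$. Let $Y^\circ=\cT(t,Y)$, and let $\widehat Y$ be the integral curve of $\eps^{-1}B\cR+\cX$ with $\widehat Y(0)=Y^\circ(0)$. By \eqref{normal}, $Y^\circ$ solves the equation of $\widehat Y$ up to a term bounded by $C\gamma_0$, where $\gamma_0=\eps^2+|\bfe(t,\bx(t))|$. Define
\[
d=|\cA Y^\circ-\cA\widehat Y|+\eps\,|u^\circ-\hat u| .
\]
Note that $|Y^\circ-\widehat Y|\le Cd/\eps$. By \eqref{identify}, the derivative of the first term of $d$ is at most $C(d+\gamma_0)$. For the second term,
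\[
\frac{\mathrm d}{\mathrm dt}(u^\circ-\hat u)=-\frac i\eps B(t,\by^\circ)(u^\circ-\hat u)-\frac i\eps\big(B(t,\by^\circ)-B(t,\hat\by)\big)\hat u+\cO\big(|Y^\circ-\widehat Y|+\gamma_0\big).
\]
The first term on the right does not change $|u^\circ-\hat u|$, and the others are $\cO(d/\eps+\gamma_0)$. Hence $d'\le C(d+\gamma_0)$, and
\begin{equation}\label{d}
d(t)\le C\eps^2+C\int_0^t|\bfe(s,\bx(s))|\dd s .
\end{equation}
Let $D(t)$ be the norm of $d(t)$ in $L^2(f_0\dd Y_0)$. Since $\rho[f^\eps]\le C$, we get $D(t)\le C\eps^2+C\int_0^t\|\bfe\|_{L^2}$.

Let $Z^*(t)$ be the integral curve of $\cU^\eps$ issued from $\Zgc[\bE[f_0]](0,Y_0)$, so that $G^\eps(t)=Z^*(t)_*f_0$. We have $\bfe(0)=\Oi(\eps)$. So \eqref{identify} gives
\begin{equation}\label{Zstar}
|\cA\widehat Y-Z^*|\le C\eps^2 .
\end{equation}

\emph{Step 2: fields.} We split
\[
\rho[f^\eps]-\rho[G^\eps]=(\rho[f^\eps]-\rho[\tilde f])+(\rho[\tilde f]-\rho[g])+(\rho[g]-\rho[G^\eps]).
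\]
All four densities are bounded. The densities $\rho[f^\eps]$ and $\rho[\tilde f]$ are the push-forwards of $f_0$ by $\by^\circ+\eps\xi(t,Y^\circ)$ and by $\hat\by+\eps\xi(t,\widehat Y)$. These two points are within $Cd$ of each other. The densities $\rho[g]$ and $\rho[G^\eps]$ are the push-forwards of $f_0$ by the position components of $\widehat Y$ and $Z^*$. By \eqref{Loeper}, \eqref{Zstar} and Lemma~\ref{l:profile},
\[
\|\bfe-\bfe^\sharp\|_{L^2}\le C(D+\eps^2).
\]
Gr\"onwall's lemma now gives $D+\|\bfe-\bfe^\sharp\|_{L^2}\le C\eps M_1$. With \eqref{Pbound} and \eqref{Mdelta}, this implies $\|\bfe\|_{L^2}\le C\eps$.

\emph{Step 3: lifespan.} The Calder\'on--Zygmund inequality gives $\|\nabla\bfe\|_{L^4}\le C$. By the Gagliardo--Nirenberg inequality,
\[
\|\bfe\|_{L^\infty}\le C\|\bfe\|_{L^2}^{1/7}\|\nabla\bfe\|_{L^4}^{6/7}\le C\eps^{1/7}.
\]
By \eqref{d} and \eqref{Zstar}, $|\cA Y|\le R+C\eps^{1/7}\le R+\frac12$ for small $\eps$. The continuation argument of Section~\ref{s:bounds} shows that our interval is $[0,T]$.

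\emph{Step 4: conclusion.} By \eqref{identify}, $|\Zgc[\bE[f^\eps]]-\cA\circ\cT|\le C\eps^2+C\eps|\bfe|$. This completes \eqref{stab1}. Also $W_2(\widehat F,G^\eps)\le D+C\eps^2$. Finally
\begin{equation}\label{h}
L[\bE[f^\eps]]\,h=-L[\cE^\eps]\tilde f-\bfe\cdot\nabla_\bv\tilde f,\qquad h(0)=0 .
\end{equation}
The transport field is divergence-free, so \eqref{profile} gives $\|h\|_{L^2}\le C\eps+C\eps^{-1}\|\bfe\|_{L^1L^2}\le CM_1$.
\end{proof}

\subsection{A quadratic formula for the error}

Fix $t_1\in[0,T]$ and a smooth $\varphi$ with $\|\varphi\|_{W^{2,\infty}}\le1$. Let $\Phi$ solve on $[0,t_1]$ the problem adjoint to $\pa_t+\cL$, namely
\begin{equation}\label{adjoint}
\begin{gathered}
\pa_t\Phi+\cU^0\cdot\nabla_Z\Phi+\psi=0,\qquad\Phi(t_1)=\varphi,\\
\psi(t,\by)=\int\bK(\bx-\by)\cdot\big(\bb\,\rho[G^0\pa_v\Phi]\big)(t,\bx)\dd\bx .
\end{gathered}
\end{equation}
Since $\rho[G^0\pa_v\Phi]=-\rho[\Phi\,\pa_vG^0]$ and $\bK\in L^1_{\rm loc}$, the $W^{k,\infty}$ norm of $\psi$ is controlled by that of $\Phi$ on $\supp G^0$. Integrating along the flow of $\cU^0$, we see that \eqref{adjoint} has a unique solution, and that $\Phi$ and $\psi$ are bounded in $W^{2,\infty}$ on compact sets, uniformly in $\varphi$ and $t_1$. The equation then shows that $\nabla_Z\Phi$ and $\nabla\psi$ are Lipschitz in time as well. So is
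\[
\bq=\nabla_\bv(\Phi\circ\cA)=\pa_v\Phi\;\bb+\pa_w\Phi\;\bv_\perp .
\]
After a cut-off, and an extension constant in time beyond $t_1$, the components of $\bq/C$ are admissible in \eqref{Mp}.

\begin{proposition}\label{p:error}
Uniformly in $\varphi$ and $t_1$,
\begin{align}
\langle F^\eps(t_1)-G^\eps(t_1),\varphi\rangle&=\int_0^{t_1}\!\!\int\bfe\cdot\rho[\bq\,(f^\sharp+h)]\dd\bx\dd t+\cO(\eps^2)\label{error1}\\
&=\int_0^{t_1}\!\!\int\bfe^\sharp\cdot\rho[\bq f^\sharp]\dd\bx\dd t+\cO(\eps^2+\eps M_1^2).\label{error2}
\end{align}
\end{proposition}

\begin{proof}
By \eqref{normal}, \eqref{identify} and \eqref{GC},
\[
\frac{\mathrm d}{\mathrm dt}\langle\widehat F-G^\eps,\Phi\rangle=\langle\widehat F-G^\eps,\pa_t\Phi+\cU^\eps\cdot\nabla\Phi\rangle+\int\bfe\cdot\nabla_\bv(\Phi\circ\cA\circ\cT)\,f^\eps\dd Y+\cO(\eps^2).
\]
The function $(\cU^\eps-\cU^0)\cdot\nabla\Phi$ is $\cO(\eps)$ in $W^{1,\infty}$, and $W_2(\widehat F,G^\eps)\le C\eps$. So the first term on the right equals $-\langle\widehat F-G^\eps,\psi\rangle+\cO(\eps^2)$.

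In the second term, $\nabla_\bv(\Phi\circ\cA\circ\cT)=\bq+\cO(\eps)$ and $f^\eps=\bar f+f^\sharp+h$. By \eqref{profile} and \eqref{stab1}, the contribution of $\bar f$ is, up to $\cO(\eps^2)$,
\[
\int\bfe\cdot\bb\,\rho[G^0\pa_v\Phi]\dd\bx=\int\psi\,(\rho[f^\eps]-\rho[G^\eps])\dd\by .
\]
The terms containing $G^\eps$ cancel, and we obtain
\[
\frac{\mathrm d}{\mathrm dt}\langle\widehat F-G^\eps,\Phi\rangle=\int\psi\,(\rho[f^\eps]-\rho[\widehat F])\dd\by+\int\bfe\cdot\rho[\bq(f^\sharp+h)]\dd\bx+\cO(\eps^2).
\]
By Taylor's formula, the first term on the right is
\[
-\eps\int\nabla\psi\cdot\frac{\bJ\bv}B\,f^\eps\dd Y+\cO(\eps^2).
\]
Along the characteristics of \eqref{VP} we have $\bJ\bv=\eps B^{-1}(\dot\bv-\bE[f^\eps])$. The field $\bE[f^\eps]$ is bounded, and $B^{-2}\nabla\psi$ is Lipschitz in $(t,\bx)$. An integration by parts along each characteristic shows that the time integral of this term is $\cO(\eps^2)$.

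At times $0$ and $t_1$ we replace $\widehat F$ with $F^\eps$ by \eqref{stab1}. This proves \eqref{error1}. The difference between the integrals in \eqref{error1} and \eqref{error2} is at most
\[
\|\bfe-\bfe^\sharp\|_{L^\infty L^2}\|\rho[\bq f^\sharp]\|_{L^1L^2}+C\|\bfe\|_{L^1L^2}\|h\|_{L^\infty L^2},
\]
which is $\cO(\eps M_1^2)$ by \eqref{stab2}.
\end{proof}

\subsection{Proof of Theorem~\ref{t:general}}

From \eqref{stab2}, \eqref{error2} and the Cauchy--Schwarz inequality,
\begin{equation}\label{master}
W_2(F^\eps,G^\eps)\le C\eps M_1,\qquad\|F^\eps-G^\eps\|_{W^{-2,1}}\le C(\eps^2+\eps M_2^2).
\end{equation}
The theorem follows from Proposition~\ref{p:stability} and \eqref{Mdelta}. So far the constants depend on $f_0$ only through its support and bounds on its derivatives. If $\kappa=0$ then $\bfe=0$, and \eqref{d} gives $d\le C\eps^2$.

\section{Phase mixing: proof of Theorem~\ref{t:mixing}}\label{s:mixing}

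From now on $\bB$ is stationary. We use van der Corput's lemma \cite[Chapter~VIII, \S1]{Stein}: if $\phi$ is real and $|\phi''|\ge\sigma$ on an interval $I$, then
\begin{equation}\label{vdC}
\Big|\int_Ie^{i\phi}A\Big|\le C\sigma^{-1/2}\big(\|A\|_{L^\infty(I)}+\|A'\|_{L^1(I)}\big).
\end{equation}

\subsection{An equation for the velocity derivative of the phase}

By \eqref{mu}, $\mu=w/B$ is constant along $\cU^0$. We fix $\mu$ and regard $\Theta$ as a function of $(t,\by,v)$. Then \eqref{phase} reads
\[
\sD\Theta=B,\qquad\sD=\pa_t+v\,\pa_\parallel+\alpha\,\pa_v,\qquad\alpha(t,\by)=\bb\cdot\cE^0-\mu\beta .
\]
Let $\eta=\pa_v\Theta$. Applying $\pa_v$ and $\pa_\parallel$ gives $\sD\eta=-\pa_\parallel\Theta$ and $\sD\pa_\parallel\Theta=\beta-(\pa_\parallel\alpha)\eta$. Hence
\begin{equation}\label{eta}
\sD^2\eta=-\beta+(\pa_\parallel\alpha)\,\eta .
\end{equation}
The phase may well become stationary in $v$ again at later times. But \eqref{eta} shows that, where $\beta\ne0$, it cannot stay so for long, whatever the electric field.

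\subsection{A time-averaged estimate}

\begin{lemma}\label{l:mixing}
Let $A$ be supported in a fixed bounded subset of $[0,T]\times\Omega\times\R\times\mathbf C$, with $\|A\|_{W^{1,\infty}}\le1$. Then for real $\lambda\ne0$ and $0<\sigma\le1$,
\[
\big\|\rho[Ae^{i\lambda\Theta}]\big\|_{L^2L^2}^2\le C\Big(\big|\{\by\in\Omega\ ;\ |\beta(\by)|\le\sigma\}\big|+\sigma^{-2}|\lambda|^{-1/2}\Big).
\]
\end{lemma}

\begin{proof}
Substitute $u=\sqrt{B(\by)}\,\tilde u$. The new amplitude is still Lipschitz, and $\mu=|\tilde u|^2/2$. By Minkowski's inequality we may fix $\tilde u$ and estimate
\[
I[A]=\int_0^T\!\!\int\Big|\int Ae^{i\lambda\Theta}\dd v\Big|^2\dd\by\dd t .
\]
Let $\ell=c\sigma$, where $c\in(0,1)$ is chosen below. Let $\chi$ be a smooth cut-off, equal to $1$ on $[-\frac12,\frac12]$ and supported in $[-1,1]$. Write $A=A_1+A_2+A_3$ with
\[
A_1=\chi(\beta/\sigma)A,\qquad A_2=(1-\chi(\eta/\ell))(A-A_1),\qquad A_3=\chi(\eta/\ell)(A-A_1).
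\]
These functions are bounded and $C/\ell$-Lipschitz. The term $I[A_1]$ is bounded by $C$ times the measure in the statement. On the support of $A_2$ we have $|\eta|\ge\ell/2$, and one integration by parts in $v$ gives
\[
I[A_2]\le C\min\big(1,(|\lambda|\ell^2)^{-2}\big)\le C\ell^{-1}|\lambda|^{-1/2}.
\]

For $A_3$, take a partition of unity $(\chi_k(v))$ at scale $\ell$, with supports of length $2\ell$ and bounded overlap. Only $\cO(1/\ell)$ indices matter. By the Cauchy--Schwarz inequality, and after expanding the squares,
\begin{equation}\label{squares}
I[A_3]\le\frac C\ell\sum_kI[\chi_kA_3]=\frac C\ell\int_{|z|\le2\ell}\ \iiint A^z\,e^{i\lambda z\Psi^z}\dd v\dd\by\dd t\;\dd z ,
\end{equation}
where
\[
A^z(v)=\sum_k(\chi_kA_3)(v+z)\,\overline{(\chi_kA_3)(v)},\qquad\Psi^z(v)=\int_0^1\eta(v+sz)\dd s .
\]
The amplitude $A^z$ is bounded and $C/\ell$-Lipschitz. On its support $|\beta|\ge\sigma/2$ and $|\eta|\le\ell$. Since $\Psi^z-\eta=\cO(z)$ in $C^2$, \eqref{eta} gives $\sD^2\Psi^z=-\beta+\cO(\ell)$ there. Also $\sD^3\Psi^z$ is bounded.

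In the inner integral of \eqref{squares}, parametrize $(\by,v)$ by the flow of $\sD$, whose Jacobian is smooth. Along each trajectory, cut $[0,T]$ into $\cO(1/\ell)$ intervals of length at most $\ell$. If $c$ is small enough, then $|\sD^2\Psi^z|\ge\sigma/4$ on the whole of each interval on which $A^z$ is not identically zero. By \eqref{vdC}, such an interval contributes at most $C(|\lambda z|\sigma)^{-1/2}$. Therefore
\[
I[A_3]\le\frac C{\ell^2}\int_{|z|\le2\ell}\frac{\dd z}{\sqrt{|\lambda z|\sigma}}\le C\sigma^{-2}|\lambda|^{-1/2}.\qedhere
\]
\end{proof}

We apply the lemma to each term of \eqref{sums}, with $\lambda=-n/\eps$. For small $\eps$ the amplitudes are supported over $\Omega$, and their Lipschitz norms are $\cO(n^{-2})$. Hence $M_1^2\le CM_2^2\le C\omega(\eps)$. Since $\omega(\eps)\ge\sqrt\eps$, Theorem~\ref{t:mixing} follows from \eqref{master}.

\section{The resonant corrector}\label{s:corrector}

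\subsection{Decay of velocity averages}

Set
\[
m(t)=\min(1,\sqrt\eps/t)\ \text{ under \eqref{NF}},\qquad m(t)=\min(1,\eps/t^2)\ \text{ under \eqref{SNF}}.
\]
Fix a compact neighborhood $\mathcal N$ of $\cK_T$ in $[0,T]\times\cD$ on which the relevant condition still holds.

\begin{lemma}\label{l:decay}
Let $n\ne0$, $0<t\le T$, and let $A(Y)$ be supported in $\{Y;(t,\cA(Y))\in\mathcal N\}$. Then
\[
\big\|\rho[Ae^{-in\Theta(t)/\eps}]\big\|_{L^2}\le C\,m(t)\,\|A\|_{W^{1,\infty}}.
\]
\end{lemma}

\begin{proof}
The factor $e^{-intB/\eps}$ does not depend on the velocity. So we may replace the phase with $\lambda\vartheta$, where $\lambda=-nt^2/\eps$. We fix $u$ and integrate in $v$ only. By a finite partition of unity, we may assume that $A$ is supported in a box near which one of $\pa_v\vartheta$, $\pa_v^2\vartheta$, $\pa_{y_j}\pa_v\vartheta$ stays away from zero.

In the first case an integration by parts gains $|\lambda|^{-1}$. This is the only case under \eqref{SNF}. In the second case \eqref{vdC} gains $|\lambda|^{-1/2}$.

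In the third case we use H\"ormander's theorem \cite[Chapter~IX, \S1]{Stein}. If $\pa_{y_j}\pa_v\vartheta\neq0$ on the support of a smooth cut-off $\chi$, then $k\mapsto\int e^{i\lambda\vartheta}\chi\,k\dd v$ has norm $\cO(|\lambda|^{-1/2})$ from $L^2_v$ to $L^2_{y_j}$. The bound is uniform in the other variables. We take $\chi=1$ on the box and write $A(y_j,v)=\int_{z<y_j}\pa_{y_j}A(z,v)\dd z$. Applying the theorem to $k=\pa_{y_j}A(z,\cdot)$ and integrating in $z$ gains $|\lambda|^{-1/2}$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:second}}

Under \eqref{NF}, Lemma~\ref{l:decay} and \eqref{sums} give $M_1\le C\sqrt\eps\,|\log\eps|$ and $M_2^2\le C\sqrt\eps$. Under \eqref{SNF} they give $M_1\le C\sqrt\eps$. The bounds on $F^\eps-G^\eps$ follow from \eqref{master}. The remainder in \eqref{error2} has the size claimed in the theorem. It remains to compare the integral in \eqref{error2} with $\langle H^\eps(t_1),\varphi\rangle$.

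We freeze the amplitudes and define
\[
f^\flat=\sum_{n\ne0}f_{0,n}e^{-in\Theta/\eps}=(f_0-\langle f_0\rangle)\circ\sR_{-\Theta/\eps}.
\]
Then $\cA_*f^\flat=0$ and $\cA_*(\bv_\perp f^\flat)=\bj^\eps$. Consequently
\[
-\eps\kappa\Pi\rho[\xi^0f^\flat]=\bfe^\eps_{\rm osc},\qquad\rho[\bq f^\flat]=\rho[\pa_w\Phi\;\bj^\eps].
\]
By \eqref{corrector} and \eqref{adjoint}, and since $\bj^\eps$ vanishes at $w=0$,
\begin{equation}\label{Hdual}
\langle H^\eps(t_1),\varphi\rangle=\int_0^{t_1}\!\!\int\bfe^\eps_{\rm osc}\cdot\rho[\bq f^\flat]\dd\bx\dd t .
\end{equation}
By Lemma~\ref{l:decay}, the $L^2$ norms of $P^\sharp$, $\rho[\xi^0f^\flat]$, $\rho[\bq f^\sharp]$ and $\rho[\bq f^\flat]$ are at most $Cm(t)$. The same lemma and \eqref{frozen} give
\[
\|P^\sharp-\rho[\xi^0f^\flat]\|_{L^2}+\|\rho[\bq(f^\sharp-f^\flat)]\|_{L^2}\le C(t+\eps)\,m(t).
\]
So the integrals in \eqref{error2} and \eqref{Hdual} differ by at most $C\eps\int_0^T(t+\eps)m(t)^2\dd t$. This is $\cO(\eps^2|\log\eps|)$ under \eqref{NF} and $\cO(\eps^2)$ under \eqref{SNF}.

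\subsection{Proof of Theorem~\ref{t:slip}}

Fix $t_1>0$ and $\varphi$. By Theorem~\ref{t:second} it is enough to study $H^\eps$. With $t=\sqrt\eps\,\tau$, \eqref{Hdual} becomes
\begin{equation}\label{rescaled}
\eps^{-3/2}\langle H^\eps(t_1),\varphi\rangle=\kappa\int_0^{t_1/\sqrt\eps}\!\int\Pi\Big(\frac\bJ B\rho[\bj^\eps]\Big)\cdot\rho[\pa_w\Phi\;\bj^\eps]\dd\bx\dd\tau .
\end{equation}
The inner integral is bounded by $Cm(t)^2\le C\min(1,\tau^{-2})$. So we may pass to the limit at fixed $\tau>0$.

Write $\bj_0=\re(\gamma\bc)$ with $\gamma(Z)\in\mathbf C$, so that $\bj^\eps=\re(\gamma e^{-i\Theta/\eps}\bc)$. Let $\lambda=\tau/\sqrt\eps$. By \eqref{vartheta}, $\Theta/\eps=\lambda B-\tau^2v\beta/2+\cO(\sqrt\eps)$. Hence, in $L^2$,
\[
\frac\bJ B\rho[\bj^\eps]=\re\Big(\frac{-i\,\Gamma}B\,e^{-i\lambda B}\bc\Big)+o(1),\qquad\rho[\pa_w\Phi\;\bj^\eps]=\re\big(\Gamma_\Phi\,e^{-i\lambda B}\bc\big)+o(1),
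\]
where
\[
\Gamma=\rho\big[\gamma\,e^{i\tau^2v\beta/2}\big],\qquad\Gamma_\Phi=\rho\big[\pa_w\Phi(0)\,\gamma\,e^{i\tau^2v\beta/2}\big].
\]
Condition \eqref{NF} at $t=0$ says that $|\beta|+|\nabla\beta|>0$ on $\supp\rho[f_0]$. So $|\beta|^{-1/2}$ is integrable on this set, and $\nabla B\ne0$ almost everywhere on it. Let $\nu=\nabla B/|\nabla B|$. For $\mathbf k\in L^2$ vanishing where $\nabla B=0$, we claim that, as $\lambda\to\infty$,
\[
\Pi(e^{-i\lambda B}\mathbf k)-e^{-i\lambda B}(\nu\cdot\mathbf k)\,\nu\longrightarrow0\quad\text{in }L^2 .
\]
By density we may take $\mathbf k=k_1\nabla B+\nabla B\wedge\mathbf k_2$, with $k_1$ and $\mathbf k_2$ smooth and compactly supported. The claim then follows from
\[
e^{-i\lambda B}\mathbf k=\frac i\lambda\nabla(e^{-i\lambda B}k_1)+\frac i\lambda\Curl(e^{-i\lambda B}\mathbf k_2)+\cO(1/\lambda).
\]
Similarly, by density and an integration by parts, $\int e^{-2i\lambda B}k\to0$ for $k\in L^1$ vanishing where $\nabla B=0$. Since $|\nu\cdot\bc|=|\nu\wedge\bb|$, the limit of \eqref{rescaled} is
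\[
\frac\kappa2\int_0^\infty\!\!\int\frac{|\nu\wedge\bb|^2}B\,\im\big(\Gamma\,\overline{\Gamma_\Phi}\big)\dd\bx\dd\tau .
\]

We now integrate in $\tau$ first, using
\[
\int_0^\infty e^{i\tau^2\beta(v'-v)/2}\dd\tau=\frac{\sqrt\pi}2\,\frac{1+i\sgn(\beta(v'-v))}{\sqrt{|\beta|\,|v-v'|}} .
\]
The partial integrals are bounded by $C|\beta(v-v')|^{-1/2}$, which is integrable, so the exchange is legitimate. With primes denoting evaluation at $(\by,v',w')$, we have $\re(\gamma'\bar\gamma)=\bj_0\cdot\bj_0'$ and $\im(\gamma'\bar\gamma)=\bj_0\cdot\bJ\bj_0'$. The limit is therefore
\[
\int Q\,\pa_w\Phi(0)\dd Z=\langle-\pa_wQ,\Phi(0)\rangle=\langle H(t_1),\varphi\rangle .
\]
This proves the convergence.

The function $Q$ has compact support. So $Q\not\equiv0$ implies $H(0)\neq0$, and then $H(t_1)\neq0$ by backward uniqueness. Choosing $\varphi$ with $\langle H(t_1),\varphi\rangle\ne0$ gives the lower bound.

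For the last claim, write $u=\sqrt{2w}\,e^{i\theta}$ and take
\[
f_0=k(\by,v)\,k_1(w)\,(1+\cos\theta).
\]
Here $k$ and $k_1$ are nonzero, nonnegative, smooth and compactly supported, $k_1$ vanishes near $0$, and $\beta\neq0$ and $\nabla B\wedge\bb\neq0$ on the support of $k$. Then $\bj_0=\pi\sqrt{2w}\,k\,k_1\,\bn_1$, and the term of \eqref{Q} containing $\bJ$ vanishes. Symmetrizing in $(v,v')$, we find that $\rho[vQ](\by)$ is a nonzero multiple of
\[
\iint|v-v'|^{1/2}\,k(\by,v)\,k(\by,v')\dd v\dd v' .
\]
So $Q\not\equiv0$. Condition \eqref{SNF} holds for small $T$ since $\beta\ne0$ on the support of $k$.

\section{The homogeneous case: proof of Proposition~\ref{p:uniform}}\label{s:uniform}

Here the frame is constant and $\Theta^\eps=t$. So $g=a\circ\sR_{-t/\eps}$, $\nabla_Y\tilde f$ is bounded, and \eqref{h} gives $\|h\|_{L^2}\le C\eps$. For a smooth function $k(w)$, the function $\Gamma_k=\rho[k\,u\,a]$ is regular, and in $L^2$
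\[
\rho[k\,\bv_\perp f^\eps]=\re(\Gamma_ke^{-it/\eps}\bc)+\cO(\eps),\qquad\rho[vf^\eps]=\rho[vG^\eps]+\cO(\eps).
\]
The continuity equations for $f^\eps$ and $G^\eps$ then give, with $\Gamma_1$ corresponding to $k\equiv1$,
\[
\pa_t\bfe=-\kappa\,\Pi\re(\Gamma_1e^{-it/\eps}\bc)+\cO(\eps)\quad\text{in }L^2 .
\]

Take $\varphi=\varphi(w)$. Then \eqref{adjoint} is solved by $\Phi=\varphi$, and $\bq=\varphi'\bv_\perp$. By \eqref{error1},
\[
\langle F^\eps(t_1)-G^\eps(t_1),\varphi\rangle=\int_0^{t_1}\!\!\int\bfe\cdot\re(\Gamma_{\varphi'}e^{-it/\eps}\bc)\dd\bx\dd t+\cO(\eps^2).
\]
We write $e^{-it/\eps}=\pa_t(i\eps e^{-it/\eps})$ and integrate by parts, using $\|\bfe\|_{L^2}\le C\eps$. The terms containing $e^{\pm2it/\eps}$ are $\cO(\eps^2)$ after a second integration by parts. What remains is
\[
\langle F^\eps(t_1)-G^\eps(t_1),\varphi\rangle=\frac{\eps\kappa}2\int_0^{t_1}\im\int\Pi(\Gamma_1\bc)\cdot\overline{\Gamma_{\varphi'}\bc}\dd\bx\dd t+\cO(\eps^2).
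\]

Choose
\[
f_0=k_0(\by,v)\,\big(k_1(w)(1+\cos\theta)+k_2(w)(1+\sin\theta)\big),
\]
with $k_0,k_1,k_2$ nonzero, nonnegative and smooth, $k_0$ compactly supported, and $k_1,k_2$ supported in disjoint compact subsets of $(0,\infty)$. Choose $\varphi\in C_c^\infty$ with $\varphi'=1$ on $\supp k_1$ and $\varphi'=0$ on $\supp k_2$; by linearity its normalization does not matter. Let $\varrho=\int k_0\dd v$ and $c_j=\pi\int\sqrt{2w}\,k_j\dd w>0$. Since $a(t)=f_0+\cO(t+\eps)$, we have $\Gamma_1=(c_1+ic_2)\varrho$ and $\Gamma_{\varphi'}=c_1\varrho$, up to $\cO(t+\eps)$. Therefore
\[
\langle F^\eps(t_1)-G^\eps(t_1),\varphi\rangle=\frac{\eps\kappa}2\Big(c_1c_2\,\|\Pi(\varrho\bc)\|_{L^2}^2\;t_1+\cO(t_1^2)\Big)+\cO(\eps^2).
\]
Finally $\Pi(\varrho\bc)\neq0$, because $\Div(\varrho\bc)=\bc\cdot\nabla\varrho$ does not vanish identically. This proves the proposition.

\end{document}
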